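# A SHORT PROOF OF VERSALITY FOR EMBEDDINGS OF COMPACT PSEUDOCONCAVE CR SUBMANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of Polyakov's theorem: if a compact pseudoconcave CR submanifold $\mathbf M$ of a complex manifold $\mathbf G$ satisfies $H^1(\mathbf M,T'(\mathbf G)|_{\mathbf M})=0$, then every nearby CR structure comes from a nearby embedding. The proof uses neither integral formulas nor Nash–Moser iteration. It requires only 2-pseudoconcavity, and the embedding has as many derivatives as the deformation.

## 1. INTRODUCTION.

Let $\mathbf G$ be a complex manifold of dimension $n$, and let $\mathbf M\subset\mathbf G$ be a compact real submanifold of class $C^{r+1}$, $r\ge2$, without boundary. We assume that $\mathbf M$ is a CR submanifold, that is, the fibers of
$$T''(\mathbf M)=T''(\mathbf G)|_{\mathbf M}\cap\mathbb CT(\mathbf M)$$
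have constant dimension $\nu$. Generic submanifolds have this property.

A real covector $\xi\ne0$ at $x\in\mathbf M$ which annihilates $T''_x(\mathbf M)$ defines the Levi form $Z\mapsto i\,\xi([Z,\bar Z])$ on $T''_x(\mathbf M)$. The manifold is *$q$-pseudoconcave* if each of these forms has at least $q$ negative eigenvalues. Since $\xi$ may be replaced by $-\xi$, it is equivalent to ask for $q$ positive eigenvalues.

By a *deformation* we mean a $C^r$ bundle map $\mu:T''(\mathbf M)\to\mathbb CT(\mathbf M)$ such that the sections of
$$T''_\mu=\{Z+\mu(Z):Z\in T''(\mathbf M)\}$$
are closed under brackets. Every CR structure $C^r$-close to $T''(\mathbf M)$ has this form with $\mu$ small. We write $|\cdot|_l$ for $C^l$ norms, taken in fixed charts, and $|\cdot|_0$ for the supremum norm.

Put $E=T'(\mathbf G)|_{\mathbf M}$. We use the vanishing of $H^1(\mathbf M,E)$ only in the following form.

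**(H)** *Every $\bar\partial_{\mathbf M}$-closed $E$-valued $(0,1)$-form of class $C^{r-1}$ equals $\bar\partial_{\mathbf M}h$ for some $C^1$ section $h$ of $E$.*

**Theorem 1.** *Let $r\ge2$, and let $\mathbf M\subset\mathbf G$ be a compact 2-pseudoconcave CR submanifold of class $C^{r+1}$ satisfying* (H). *There are $\epsilon_0,C>0$ such that for every deformation with $|\mu|_r\le\epsilon_0$ the structure $T''_\mu$ is induced by a $C^r$ embedding $f:\mathbf M\to\mathbf G$ with*
$$|f-\mathrm{id}|_r\le C|\mu|_r .$$

Polyakov's theorem [P1, Theorem 1] concerns generic, regular 3-pseudoconcave submanifolds of class $C^{2k+5}$, $k\ge17$, with $H^1(\mathbf M,E)=0$. It realizes small $C^{2k+5}$ deformations by nearby $C^k$ embeddings. His definition of the vanishing of $H^1$ includes (H), and our $\mu$ is his $-\tau\circ\mu$. His theorem therefore follows from Theorem 1 with $r=2k+4$.

The problem goes back to Hamilton [Ha], who treated manifolds with boundary by the Nash–Moser method. The proof in [P1] follows the scheme of Webster [W]. It moves the submanifold at every step, and so needs tame homotopy formulas on all nearby submanifolds. These are built from the integral operators of [P2] and a Čech construction.

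The closest later result is due to Laurent-Thiébaut [L]. She avoids Nash–Moser iteration for smooth 2-pseudoconcave manifolds, using a fixed point argument based on homotopy formulas with anisotropic Hölder estimates. This requires the deformation to preserve $T'(\mathbf M)\oplus T''(\mathbf M)$, a restriction absent from [P1] and from Theorem 1. Brinkschulte, Hill and Nacinovich [BHN] obtain projective embeddings for 2-pseudoconcave deformations which are trivial to infinite order along a divisor.

As in [L], we keep $\mathbf M$ fixed and describe $f$ by a section $u$ of $E$. The main difference is that we solve the linear problem for the *deformed* structure. Let $D$ be the covariant derivative along $T''_\mu$ given by the Chern connection of a Hermitian metric on $T'(\mathbf G)$. The equation for $u$ has the form $Du+a(x,u)=0$, where $a$ contains no derivatives of $u$. Hence no derivatives are lost, and the following approximate solvability in the supremum norm is enough.

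**Theorem 2.** *Let $\mathbf M$ be as in Theorem 1. There are $\epsilon_1,C>0$ with the following property. If $|\mu|_r\le\epsilon_1$ and $g$ is a continuous $E$-valued $(0,1)$-form with $Dg$ bounded, then there is a continuous section $v$ of $E$, with $Dv$ continuous, such that*
$$|v|_0\le C(|g|_0+|Dg|_0),\qquad |g-Dv|_0\le\tfrac14|g|_0+C|Dg|_0 .\tag{1}$$

The section $v$ is found by least squares. The analysis behind (1) is one interior Hölder estimate, proved in Section 2. Sobolev estimates alone would cost a number of derivatives growing with $\dim\mathbf M$, and would not give Polyakov's statement.

The individual techniques have well-known sources.

- The integration by parts in Lemma 2.2 is Kohn's [Ko]. For subellipticity in higher codimension see Naruki [N] and Hill–Nacinovich [HN].
- The passage to Hölder estimates combines Campanato's method [C] with approximation by nilpotent models [FS]. Shaw and Wang [SW] proved Hölder estimates for $\Box_b$ in arbitrary codimension in this spirit. See also the blow-up analysis in [Sh].
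- Fiberwise holomorphic substitutes for the exponential map appear in [D].
- Controlling the error by a Bianchi identity is an idea of Kuranishi [Ku], and the iteration is that of Graves [G].

No theorem from these papers is assumed. We use only standard real analysis, including the theorems of Plancherel, Sobolev and Rellich and the Lebesgue differentiation theorem.

## 2. Local regularity with estimates.

Let $\Omega\subset\mathbb R^d$ be open. A *frame* on $\Omega$ is a family $Z=(Z_1,\dots,Z_\nu)$ of complex vector fields with $C^1$ coefficients such that $Z_1,\dots,Z_\nu,\bar Z_1,\dots,\bar Z_\nu$ are linearly independent at every point. We call the frame *concave* if, at every point and for every real covector $\xi\ne0$ annihilating all $Z_j$ there, the Hermitian matrix $\big(i\,\xi([Z_j,\bar Z_k])\big)$ has at least two positive eigenvalues. Integrability plays no role in this section.

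For $w=(u,\phi_1,\dots,\phi_\nu)$, with components taking values in some $\mathbb C^N$, put
$$\mathcal Dw=\mathcal D_Zw=\Big((Z_ju)_j,\ \ (Z_j\phi_k-Z_k\phi_j)_{j<k},\ \ \sum_j\bar Z_j\phi_j\Big).\tag{2}$$
Derivatives are taken in the sense of distributions. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$.

Fix a set $\mathcal Z$ of concave frames which is compact for $C^1$ convergence on compact subsets of $\Omega$. *All constants in this section are uniform for $Z\in\mathcal Z$.*

**Proposition 2.1.** *Let $\Omega'\Subset\Omega$, $K>0$ and $w\in L^2(\Omega)$.*

(a) *Suppose that $\mathcal Dw$ is a function and that, for a constant $A\ge0$,*
$$|\mathcal Dw|\le K(|w|+A)\quad\text{almost everywhere}.\tag{3}$$
*Then $w$ is Hölder continuous and $|w|_{C^{1/4}(\Omega')}\le C(\|w\|+A)$.*

(b) *Let $l\ge1$. Suppose that the coefficients of $Z$ and of a matrix $B$ have $C^l$ norms at most $K$, and that*
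$$\mathcal Dw=Bw+g,\qquad g\in C^l(\Omega).\tag{4}$$
*Then $w$ is of class $C^l$ and $|w|_{C^l(\Omega')}\le C(\|w\|+|g|_l)$.*

*The constants depend only on $\mathcal Z,\Omega',K,N,l$.*

The proof rests on four lemmas. The first concerns functions oscillating with one large frequency.

**Lemma 2.2.** *For each compact $S\subset\Omega$ there is $C$ such that*
$$\lambda\|w\|^2\le C\big(\|\mathcal Dw\|^2+\lambda^{-1}\|(\nabla-i\xi)w\|^2\big)\tag{5}$$
*for all smooth $w$ supported in $S$ and all $\xi\in\mathbb R^d$ with $\lambda=|\xi|\ge C$.*

**Proof.** Denote the expression in parentheses by $Q(w)$. If the lemma fails, there is a sequence of triples $(Z,\xi,w)$, whose index we omit, with $w\neq0$, $\lambda\to\infty$ and $Q(w)=o(\lambda)\|w\|^2$.

Take smooth real functions $\chi_\alpha$ with supports of diameter $O(\lambda^{-1/4})$ such that $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2=O(\lambda^{1/2})$. Then
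$$\sum_\alpha Q(\chi_\alpha w)\le2Q(w)+O(\lambda^{1/2})\|w\|^2=o(\lambda)\sum_\alpha\|\chi_\alpha w\|^2 .$$
Replace $w$ by a suitable $\chi_\alpha w$, normalize, and pass to a subsequence. We may then assume that $\|w\|=1$, $Q(w)=o(\lambda)$, the supports shrink to a point $y$, $Z\to Z^\infty\in\mathcal Z$ and $\xi/\lambda\to\xi^\infty$.

Since $\|(\nabla-i\xi)w\|=o(\lambda)$, any uniformly convergent sequence of continuous vector fields $Y\to Y^\infty$ satisfies
$$Yw=i\lambda\,\xi^\infty(Y^\infty(y))\,w+o(\lambda)\quad\text{in }L^2.\tag{6}$$

Put $\ell_{jk}=i\,\xi^\infty([Z_j^\infty,\bar Z_k^\infty](y))$. Applying one constant unitary matrix to both $(Z_j)$ and $(\phi_j)$ leaves $|\mathcal Dw|$ unchanged, so we may assume that $(\ell_{jk})$ is diagonal. Let $\sigma=\sum_j(\|Z_jw\|+\|\bar Z_jw\|)$. For any two of the components $a,b$ of $w$, integration by parts and (6) give
$$\begin{aligned}(Z_ja,Z_kb)-(\bar Z_ka,\bar Z_jb)&=([Z_j,\bar Z_k]a,b)+O(\sigma)\\&=\lambda\ell_{jk}(a,b)+o(\lambda)+O(\sigma).\end{aligned}\tag{7}$$
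Expand the squares in $\|\mathcal Dw\|^2$. The cross terms cancel by (7) with $j\ne k$, leaving
$$\|\mathcal Dw\|^2=\sum_j\|Z_ju\|^2+\sum_k\Big(\|\bar Z_k\phi_k\|^2+\sum_{j\ne k}\|Z_j\phi_k\|^2\Big)+o(\lambda)+O(\sigma).\tag{8}$$

For each component $a$ and each $j$, one of $\|Z_ja\|^2$ and $\|\bar Z_ja\|^2$ occurs in (8). By (7) they differ by $O(\lambda+\sigma)$. Hence $\sigma^2=O(\lambda+\sigma)$, so $\sigma=O(\lambda^{1/2})$. Now (6) shows that $\xi^\infty$ annihilates all $Z^\infty_j(y)$. By concavity we may assume that $\ell_{11},\ell_{22}\ge c>0$.

For each component $a$, at least one of $\|Z_1a\|^2$ and $\|Z_2a\|^2$ occurs in (8). By (7), each of them is at least $c\lambda\|a\|^2-o(\lambda)$. Thus $\|\mathcal Dw\|^2\ge c\lambda-o(\lambda)$, contradicting $Q(w)=o(\lambda)$. $\square$

**Lemma 2.3.** *Let $S\subset\Omega$ be compact and $0\le s\le1$. If $w\in H^s$ is supported in $S$ and $\mathcal Dw\in H^s$, then $w\in H^{s+1/3}$ and*
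$$\|w\|_{s+1/3}\le C(\|\mathcal Dw\|_s+\|w\|_s).$$

**Proof.** Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $S$. Cut off the coefficients of $\mathcal D$ outside a neighborhood of $\operatorname{supp}\chi$, so that $\mathcal D$ acts on $\mathbb R^d$. Let $C_0\ge1$ be the constant of Lemma 2.2 for $\operatorname{supp}\chi$, and put $\eta=\frac12C_0^{-1/2}$.

Let $\psi\in C_c^\infty(\mathbb R^d)$ be supported within distance $\eta$ of a point $\xi_0$ with $1\le|\xi_0|\le2$. For $\lambda\ge C_0$ let $P$ be the Fourier multiplier $\psi(\cdot/\lambda)$. It is convolution with $k_\lambda(x)=\lambda^dk(\lambda x)$, where $k$ is a Schwartz function. For a $C^1$ coefficient $b$, integration by parts gives
$$[b\,\partial_p,P]w(x)=-\int\frac{\partial}{\partial y_p}\Big\{k_\lambda(x-y)\big(b(x)-b(y)\big)\Big\}\,\big(w(y)-w(x)\big)\,dy.\tag{9}$$
The kernel in (9) is bounded by $C\lambda^d(1+\lambda|x-y|)^{-d-2}$, and $\|w(\cdot+h)-w\|\le C|h|^s\|w\|_s$. By Minkowski's inequality, $\|[\mathcal D,P]w\|\le C\lambda^{-s}\|w\|_s$. Therefore
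$$\|\mathcal DPw\|\le C\lambda^{-s}(\|\mathcal Dw\|_s+\|w\|_s).$$

Plancherel's theorem gives $\|(\nabla-i\lambda\xi_0)Pw\|\le\eta\lambda\|Pw\|$. The rapid decay of $k$ gives $\|(1-\chi)Pw\|_1\le C\lambda^{-2}\|w\|$. Applying (5) to $\chi Pw$ with $\xi=\lambda\xi_0$, we obtain
$$\lambda^{1/2}\|Pw\|\le C_0^{1/2}\|\mathcal DPw\|+\tfrac12\lambda^{1/2}\|Pw\|+C\lambda^{-1}\|w\|.$$
Hence $\|Pw\|\le C\lambda^{-s-1/2}(\|\mathcal Dw\|_s+\|w\|_s)$.

Choose finitely many such $\psi$ with $\sum|\psi|^2\ge1$ on $\{1\le|\xi|\le2\}$. Summing over these and over dyadic $\lambda$ proves the lemma. $\square$

**Lemma 2.4.** *Under the assumptions of Proposition 2.1*(b), *the array $w^{(l)}$ of all derivatives of $w$ of order at most $l$ satisfies, on every $\Omega'\Subset\Omega$,*
$$\|w^{(l)}\|_{L^2(\Omega')}\le C(\|w\|+|g|_l),\qquad|\mathcal Dw^{(l)}|\le C(|w^{(l)}|+|g|_l).$$

**Proof.** For a cutoff $\chi$ we have $\mathcal D(\chi w)=\chi g+B_\chi w$, where $B_\chi$ is a $C^1$ matrix supported in $\operatorname{supp}\chi$. Apply Lemma 2.3 with $s=0,\frac13,\frac23$ and shrinking cutoffs. This gives $w\in H^1_{\rm loc}$, with the required bound.

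Differentiating (4), we find that $w^{(1)}=(w,\nabla w)$ satisfies an equation of the form (4), with a larger $N$ and with $B,g$ of class $C^{l-1}$. Repeat the argument $l$ times. At the last step $B$ and $g$ are bounded, which gives the second inequality. $\square$

We now introduce boxes adapted to the frame. Let $H_y\subset\mathbb R^d$ be spanned by the real and imaginary parts of the $Z_j(y)$, and let $\pi_y$ be the orthogonal projection onto $H_y^\perp$. For $y$ in a compact set $S\subset\Omega$ and small $\rho$, put
$$U_\rho(y)=\{y+h:\ |h-\pi_yh|<\rho,\ |\pi_yh|<\rho^2\}.$$
The volume of this box is a constant times a fixed power of $\rho$. Moreover,
$$U_\rho(y)\cap U_\rho(y')\ne\emptyset\quad\Longrightarrow\quad U_\rho(y')\subset U_{C\rho}(y).\tag{10}$$
Indeed, $\pi_y$ is Lipschitz in $y$, so $|\pi_y-\pi_{y'}|\le C\rho$. If $q$ lies in both boxes and $p\in U_\rho(y')$, then $|p-y|\le C\rho$ and
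$$|\pi_y(p-y)|\le|\pi_y(q-y)|+|\pi_{y'}(p-q)|+C\rho|p-q|\le C\rho^2 .$$

Let $w$ satisfy (3). Denote by $w_\rho=w_\rho(y)$ its mean on $U_\rho(y)$, and by $\omega(\rho)$ the root mean square of $w-w_\rho$ on this box. Set
$$\Psi(\rho)=\omega(\rho)+\rho^{3/4}(|w_\rho|+A).$$

**Lemma 2.5.** *There is $C_1$ such that for each $\theta\in(0,\frac14)$ one can find $\rho_0>0$ with*
$$\omega(\theta\rho)\le C_1\theta\,\Psi(\rho)$$
*for all $\rho\le\rho_0$, all $y\in S$ and all $w,A$ satisfying* (3).

**Proof.** Choose orthonormal coordinates $(x,t)$ centered at $y$ with $H_y=\{t=0\}$. Then $Z_j=\alpha_j\cdot\partial_x+\beta_j\cdot\partial_t$ with $\beta_j(0)=0$. The dilation $(x,t)\mapsto(\rho x,\rho^2t)$ maps $U=\{|x|<1,\ |t|<1\}$ onto $U_\rho(y)$. It pulls $\rho Z$ back to the concave frame
$$Z_j^\rho=\alpha_j(\rho x,\rho^2t)\cdot\partial_x+\rho^{-1}\beta_j(\rho x,\rho^2t)\cdot\partial_t .$$
As $\rho\to0$, this frame converges in $C^1(U)$ to the *model*
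$$Z_j^0=\alpha_j(0)\cdot\partial_x+\big(\partial_x\beta_j(0)\,x\big)\cdot\partial_t .$$
The convergence is uniform in $y$, $Z$ and the coordinates, because $\mathcal Z$ is compact.

The bracket $[Z_j^0,\bar Z_k^0]$ is constant and equals the $t$-component of $[Z_j,\bar Z_k](y)$. A nonzero covector annihilating all $Z_j^0$ has a nonzero $t$-component. Hence $Z^0$ is concave.

The models form a compact set of concave frames with affine coefficients. Apply Lemma 2.4 to this set, with $l>d/2+1$, and then Sobolev's theorem. We get a constant $C_1$ such that every solution of $\mathcal D_{Z^0}W=0$ on $U$ with root mean square at most $1$ satisfies $|\nabla W|\le C_1/4$ for $|x|,|t|<\frac12$. The box $U^\theta=\{|x|<\theta,\ |t|<\theta^2\}$ has diameter less than $3\theta$. So such a $W$ differs from its mean on $U^\theta$ by at most $\frac34C_1\theta$ there.

Suppose that the lemma fails with this $C_1$ for some $\theta$, along a sequence of data with $\rho\to0$. Necessarily $\Psi(\rho)>0$. Let $W$ be the pullback of $(w-w_\rho)/\Psi(\rho)$ to $U$. Its root mean square is at most $1$. By (3), the root mean square of $\mathcal D_{Z^\rho}W$ is at most
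$$K\rho\,\frac{\omega(\rho)+|w_\rho|+A}{\Psi(\rho)}\le K\rho^{1/4}.$$
Along a subsequence the frames $Z^\rho$ converge to a model $Z^0$, and together with it they form a compact set of concave frames. By Lemma 2.3 with $s=0$ and Rellich's theorem, a further subsequence of the functions $W$ converges in $L^2_{\rm loc}(U)$.

The limit has root mean square at most $1$ and is annihilated by $\mathcal D_{Z^0}$. But its root mean square deviation from its mean on $U^\theta$ is at least $C_1\theta$. This contradicts the preceding bound. $\square$

**Proof of Proposition 2.1.** (a) Let $S$ be a compact neighborhood of $\overline{\Omega'}$. Since $|w_{\theta\rho}-w_\rho|\le C_\theta\,\omega(\rho)$, Lemma 2.5 gives
$$\Psi(\theta\rho)\le\big(C_1\theta+\theta^{3/4}+C_\theta\rho^{3/4}\big)\Psi(\rho).$$
Choose first $\theta$ and then $\rho_0$ so small that the factor on the right is at most $\theta^{1/2}$ for $\rho\le\rho_0$. With $\Lambda=\|w\|+A$, iteration gives
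$$\omega(\rho)\le C\Lambda\rho^{1/2}\qquad(\rho\le\rho_0,\ y\in S).$$
By summing a geometric series, the means $w_\rho(y)$ converge as $\rho\to0$ to a limit $w^*(y)$, and
$$|w^*(y)|\le C\Lambda,\qquad|w_\rho(y)-w^*(y)|\le C\Lambda\rho^{1/2}.$$

If $|y-y'|<\rho^2$, then by (10) both $U_\rho(y)$ and $U_\rho(y')$ lie in $U_{C\rho}(y)$, which has comparable volume. Comparing the three means gives $|w^*(y)-w^*(y')|\le C\Lambda\rho^{1/2}$. Thus $|w^*|_{C^{1/4}(\Omega')}\le C\Lambda$.

Finally, the Lebesgue differentiation theorem holds for any family of balls with the engulfing property (10) and doubling volume [St, Chapter I, §3]. So $w=w^*$ almost everywhere.

(b) By Lemma 2.4, part (a) applies to $w^{(l)}$ on an intermediate domain. $\square$

**Remark 2.6.** Formula (9) also holds when $P$ is a standard mollifier. It bounds $[Z_j,P]v$ by the modulus of continuity of $v$, in $L^2$ or in the supremum norm. This is Friedrichs' lemma: if $v$ and $Z_jv$ are locally in $L^2$ (respectively, continuous), then $Pv\to v$ and $Z_jPv\to Z_jv$ locally in $L^2$ (respectively, locally uniformly). We use it to extend the rules of calculus to such $v$. In particular, for continuous $v$ with continuous $Z_jv$ we have the product rule, and the chain rule for $C^1$ functions of $(x,v)$ which are holomorphic in $v$.

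## 3. From local estimates to global solvability.

From now on $\mathbf M$ is as in Theorem 1, and $\epsilon=|\mu|_r$ is small. Constants do not depend on $\mu$.

Fix a smooth Hermitian metric on $\mathbf G$. It gives metrics on $E$ and $T''(\mathbf M)$ and a volume density on $\mathbf M$. By a *$(0,q)$-form* we mean a section of $\Lambda^qT''(\mathbf M)^*\otimes E$. We regard it as a form on $T''_\mu$ through the isomorphism $Z\mapsto Z+\mu(Z)$.

Cover $\mathbf M$ by finitely many coordinate balls $\Omega'\Subset\Omega$. We require each $\overline\Omega$ to lie in a holomorphic chart $z=(z^1,\dots,z^n)$ of $\mathbf G$ and to carry an orthonormal $C^r$ frame $L_1,\dots,L_\nu$ of $T''(\mathbf M)$. Put
$$Z_j=L_j+\mu(L_j).$$
The frame $(L_j)$ is concave, and concavity on $\overline\Omega$ is preserved under $C^1$-small perturbations. Since $r\ge2$, the Arzelà–Ascoli theorem shows that for small $\epsilon$ all the frames $Z$ lie in one compact set $\mathcal Z$ as in Section 2.

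By integrability, $[Z_j,Z_k]=\sum_pc_{jk}^pZ_p$, with coefficients bounded in $C^{r-1}$. On functions and scalar forms define
$$(\bar\partial_\mu u)_j=Z_ju,\qquad(\bar\partial_\mu\phi)_{jk}=Z_j\phi_k-Z_k\phi_j-\sum_pc_{jk}^p\phi_p .$$
Then $\bar\partial_\mu^2=0$. Since $L_jz=0$, we have
$$|\bar\partial_\mu z|_r\le C\epsilon.\tag{11}$$

In the frame $\partial/\partial z^1,\dots,\partial/\partial z^n$ the Chern connection has a matrix of the form $\sum_p\Gamma_p\,dz^p$. The covariant exterior derivative along $T''_\mu$ is therefore
$$D=\bar\partial_\mu+\Gamma\wedge,\qquad\Gamma=\sum_p\Gamma_p\,\bar\partial_\mu z^p,\qquad|\Gamma|_r\le C\epsilon.\tag{12}$$
For $\mu=0$ this is $\bar\partial_{\mathbf M}$. On sections we have
$$D^2v=Rv,\qquad R=\bar\partial_\mu\Gamma+\Gamma\wedge\Gamma,\qquad|R|_0\le C\epsilon.\tag{13}$$
By Remark 2.6, this holds whenever $v$ and $Dv$ are in $L^2$.

Let $D^*$ be the formal adjoint of $D$ acting on sections. Locally $D^*\phi=-\sum\bar Z_j\phi_j$ up to terms of order zero. So for a section $u$ and a $(0,1)$-form $\phi$,
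$$(Du,\ D\phi,\ -D^*\phi)=\mathcal D(u,\phi)-B(u,\phi),\tag{14}$$
where the matrix $B$ is bounded in $C^{r-1}$. Thus Proposition 2.1 applies to $(u,\phi)$ in each chart. In particular, part (a) with $\phi=0$ gives
$$|u|_0\le C(\|u\|+|Du|_0).\tag{15}$$

The following lemma is the only place where (H) is used.

**Lemma 3.1.** *If $\epsilon$ is small, then every continuous $(0,1)$-form $\phi$ with $D\phi$ and $D^*\phi$ bounded satisfies*
$$|\phi|_0\le C(|D\phi|_0+|D^*\phi|_0).$$

**Proof.** Otherwise there is a sequence of deformations with $\epsilon\to0$ and of forms with $|\phi|_0=1$ and $|D\phi|_0+|D^*\phi|_0\to0$. By (14) and Proposition 2.1(a), these forms are bounded in $C^{1/4}$. A subsequence converges uniformly to a form $\phi^\infty\ne0$.

The first order coefficients of $D$ and $D^*$ converge in $C^1$, and the others converge uniformly. Hence $\bar\partial_{\mathbf M}\phi^\infty=0$ and $\bar\partial_{\mathbf M}^*\phi^\infty=0$. By (14) and Proposition 2.1(b), $\phi^\infty$ is of class $C^{r-1}$. Now (H) gives $\phi^\infty=\bar\partial_{\mathbf M}h$, and
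$$\|\phi^\infty\|^2=(h,\bar\partial_{\mathbf M}^*\phi^\infty)=0,$$
a contradiction. $\square$

**Proof of Theorem 2.** Let $0<\tau<1$ be a number to be fixed below, and assume $\epsilon\le\tau^2$. Let $v$ minimize
$$\|g-Dv\|^2+\tau^2\|v\|^2$$
over the Hilbert space of sections with $v,Dv\in L^2$. Comparison with $v=0$ gives $\|v\|\le\tau^{-1}\|g\|$. Put $\psi=g-Dv$. The Euler–Lagrange equation and (13) give
$$Dv=g-\psi,\qquad D^*\psi=\tau^2v,\qquad D\psi=Dg-Rv.\tag{16}$$
By (14), the pair $w=(v,\psi)$ satisfies (3) with $A=|g|_0+|Dg|_0$. Therefore $v$ and $\psi$ are continuous, and so is $Dv$.

Applying (15) and Lemma 3.1 to (16), we obtain
$$|v|_0\le C(\tau^{-1}|g|_0+|\psi|_0),\qquad|\psi|_0\le C(|Dg|_0+\tau^2|v|_0),$$
with $C$ independent of $\tau$. Consequently
$$|\psi|_0\le C'\big(|Dg|_0+\tau|g|_0+\tau^2|\psi|_0\big),$$
with $C'$ also independent of $\tau$. Fix $\tau$ with $C'\tau\le\frac18$ and absorb the last term. This gives $|\psi|_0\le\frac14|g|_0+2C'|Dg|_0$, and the bound for $v$ in (1) follows. $\square$

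## 4. Maps close to the inclusion.

We parametrize maps near the inclusion in a way that is holomorphic along the fibers of $E$. Take finitely many holomorphic charts $z_\alpha$ of $\mathbf G$ and smooth functions $\chi_\alpha$, compactly supported in these charts, with $\sum\chi_\alpha=1$ on $\mathbf M$. For $x\in\mathbf M$ and $y\in\mathbf G$ near $x$, consider
$$y\ \longmapsto\ \sum_\alpha\chi_\alpha(x)\,(dz_\alpha|_x)^{-1}\big(z_\alpha(y)-z_\alpha(x)\big)\in E_x .$$
This map is holomorphic in $y$. At $y=x$ it vanishes and its differential is the identity.

By the inverse function theorem and compactness, it has an inverse $y=e(x,u)$, defined for $u\in E_x$ with $|u|\le2\delta$, for some $\delta>0$. The map $e$ is of class $C^{r+1}$ and holomorphic in $u$. In a chart $z$, with $u$ written in the frame $\partial/\partial z^p$,
$$e(x,0)=z(x),\qquad e_u(x,0)=I.$$

Let $u$ be a continuous section of $E$ with $Du$ continuous and $|u|_0\le\delta$. Put $f(x)=e(x,u(x))$. By Remark 2.6, in a chart,
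$$\bar\partial_\mu f=e_u\,\bar\partial_\mu u+(\bar\partial_\mu e)(x,u),$$
where the last term is differentiated in $x$ only. Under holomorphic changes of coordinates, $\bar\partial_\mu f$ transforms as a form with values in $T'_{f(x)}(\mathbf G)$. Also $e_u$ is an isomorphism from $E_x$ onto that space. Hence
$$F(u):=e_u^{-1}\,\bar\partial_\mu f=Du+a(x,u),\qquad a=e_u^{-1}\,\bar\partial_\mu e-\Gamma u,\tag{17}$$
is a globally defined continuous $(0,1)$-form. It vanishes exactly when $\bar\partial_\mu f=0$.

**Lemma 4.1.** *For $|u|\le\delta$ we have*
$$|a(x,u)|\le C(\epsilon+|u|^2),\qquad|a_u(x,u)|\le C(\epsilon+|u|).\tag{18}$$
*For a section $u$ as above, the form $F=F(u)$ satisfies*
$$|DF|\le C(\epsilon+|u|+|F|)\,|F|.\tag{19}$$

**Proof.** Since $e_u(x,0)=I$, we have $(\bar\partial_\mu e_u)(x,u)=O(|u|)$. Since $e(x,0)=z(x)$, this and (11) give $(\bar\partial_\mu e)(x,u)=O(\epsilon+|u|^2)$. Together with (12), these bounds imply (18).

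Now apply $\bar\partial_\mu$ to $F=e_u^{-1}\bar\partial_\mu f$ and use $\bar\partial_\mu^2f=0$. By Remark 2.6,
$$DF=\Gamma\wedge F-e_u^{-1}\big((\bar\partial_\mu e_u)(x,u)+e_{uu}\,\bar\partial_\mu u\big)\wedge F .$$
Here $\bar\partial_\mu u=F-a-\Gamma u=O(|F|+\epsilon+|u|)$, which proves (19). $\square$

## 5. Proof of Theorem 1.

Let $C_2$ be the constant in (18) and $C_3$ the constant in Theorem 2. Starting from $u_0=0$, we construct continuous sections $u_j$, with $Du_j$ continuous, such that the forms $F_j=F(u_j)$ satisfy
$$|F_j|_0\le2^{-j}C_2\epsilon,\qquad|u_j|_0\le4C_2C_3(1-2^{-j})\epsilon.\tag{20}$$
For $j=0$ this follows from (18). The constants $C$ below do not depend on $j$.

Suppose that (20) holds for $j$. By (19), $|DF_j|_0\le C\epsilon|F_j|_0$. For small $\epsilon$, Theorem 2 with $g=F_j$ gives a section $v_j$ with
$$|v_j|_0\le2C_3|F_j|_0,\qquad|F_j-Dv_j|_0\le\big(\tfrac14+C\epsilon\big)|F_j|_0 .$$
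Put $u_{j+1}=u_j-v_j$. It satisfies the second estimate in (20), and in particular $|u_{j+1}|_0\le\delta$. By (17),
$$F_{j+1}=(F_j-Dv_j)+a(x,u_{j+1})-a(x,u_j).$$
By (18), the difference of the last two terms is at most $C\epsilon|v_j|_0$. Hence
$$|F_{j+1}|_0\le\big(\tfrac14+C\epsilon\big)|F_j|_0\le\tfrac12|F_j|_0$$
for small $\epsilon$. This completes the induction.

The sections $u_j$ converge uniformly to a section $u$ with $|u|_0\le C\epsilon$. The forms $Du_j=F_j-a(x,u_j)$ converge uniformly to $-a(x,u)$. Thus $F(u)=0$, and the continuous map $f(x)=e(x,u(x))$ satisfies $\bar\partial_\mu f=0$.

In a chart, the function $h=z\circ f-z$ satisfies
$$|h|_0\le C\epsilon,\qquad\bar\partial_\mu h=-\bar\partial_\mu z .$$
Apply Proposition 2.1(b) to $w=(h,0)$ with $l=r$ and $B=0$, and use (11). We find that $f$ is of class $C^r$ and that $|f-\mathrm{id}|_r\le C\epsilon$. Since $\mathbf M$ is compact, $f$ is an embedding when $\epsilon$ is small.

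The equation $\bar\partial_\mu f=0$ says that
$$df(T''_\mu)\subset T''(\mathbf G)\cap\mathbb CT(f(\mathbf M)).$$
The left side has dimension $\nu$ at every point. The right side has dimension at most $\nu$, because $f$ is $C^1$-close to the inclusion and the dimension of an intersection of subspaces is upper semicontinuous. The two sides are therefore equal, so $f$ induces the structure $T''_\mu$. $\square$
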